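\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}

\begin{document}

\title{Globally hyperbolic flat manifolds of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbot described Cauchy-complete globally hyperbolic flat spacetimes up to finite coverings, twisted products and embeddings. We give a classification up to isometry, in every signature $(p,q)$. The maximal manifolds are exactly the quotients of regular convex domains by causally proper groups. Their fundamental groups are extensions, with virtually nilpotent kernel, of groups preserving a properly convex open subset of a pseudo-hyperbolic space. In the Cauchy-compact case, the latter groups act cocompactly on a maximal spacelike submanifold. In lorentzian signature the classification is an explicit list of three families.
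\end{abstract}

\maketitle

\section{Introduction}

Complete flat riemannian manifolds are described by Bieberbach's theorems. Their lorentzian counterpart concerns globally hyperbolic spacetimes. It was developed by Mess \cite{Mes} in dimension $2+1$, and by Andersson \cite{And} and Bonsante \cite{Bon} for closed hyperbolic Cauchy hypersurfaces. The general result is due to Barbot \cite[Theorem 1.1]{Bar}. It assumes a complete Cauchy hypersurface. After a finite covering and the removal of a linear twisted factor, it embeds the spacetime in one of four kinds: translation, Misner, unipotent, or a flat torus bundle over a Cauchy-hyperbolic spacetime.

Barbot's proof depends on having a single time dimension. It uses the distinction between future and past, and the rank one dynamics of $SO(1,n-1)$. The purpose of this paper is to remove this restriction, and at the same time to replace the embedding statement by an exact classification.

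Let $V=\R^{p,q}$, $p,q\geq1$, with scalar product $\la\cdot,\cdot\ra$ and quadratic form $Q$, having $p$ positive (spacelike) and $q$ negative (timelike) directions. We write $L(g)$ for the linear part of $g\in\Isom(V)$. A \emph{causal plane} is a $q$-dimensional linear subspace on which $Q\leq0$. Let $M$ be a connected flat manifold of signature $(p,q)$. A properly embedded spacelike $p$-submanifold $S$ is a \emph{Cauchy submanifold} if, for every $x\in M$, every causal plane of $T_xM$ contains exactly one vector $v$ such that $\exp_xv$ is defined and belongs to $S$. For $q=1$, spacelike Cauchy hypersurfaces have this property (see also Remark \ref{usual}).

We call $M$ \emph{globally hyperbolic} (GH) if it has a Cauchy submanifold, and \emph{Cauchy-complete} (resp.\ \emph{Cauchy-compact}) if it has a complete (resp.\ compact) one. A \emph{Cauchy embedding} is an open isometric embedding of flat manifolds which sends some Cauchy submanifold onto a Cauchy submanifold. We call $M$ \emph{maximal} if all its Cauchy embeddings are onto, and \emph{absolutely maximal} if all its open isometric embeddings in Cauchy-complete GH flat manifolds are onto.

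The models are built from two ingredients.

\begin{itemize}
\item A \emph{regular domain} is the interior, assumed nonempty, of an intersection of half-spaces $\{\la x,\xi\ra\leq s\}$ whose normals satisfy $Q(\xi)=0$ and $\la\xi,\xi'\ra\leq0$ for any two of them. The empty intersection $V$ is allowed.
\item A discrete group $\Gamma\subset\Isom(V)$ is \emph{causally proper} on an open set $U$ if, for every compact $C\subset U$, all but finitely many $\gamma\in\Gamma$ satisfy $Q(\gamma x-y)>0$ for all $x,y\in C$.
\end{itemize}

A \emph{model} is a quotient $\Gamma\backslash\Omega$, where $\Omega$ is a regular domain and $\Gamma$ is a discrete torsion-free group which preserves $\Omega$ and is causally proper on it. Such an action is proper, hence free. No group is assumed finitely generated. Our main theorem is the following.

\begin{thm}\label{main}
In every signature, the maximal Cauchy-complete GH flat manifolds are, up to isometry, exactly the models. A GH flat manifold admits a Cauchy embedding in a model as soon as it is Cauchy-complete, or contains one timelike geodesic which is complete in one direction.
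\end{thm}

The hard part is to find a complete Cauchy submanifold in every model, in the spirit of Geroch's theorem \cite{Ger}. It leads to a criterion for holonomy groups which can be tested on one small ball.

\begin{thm}\label{holo}
For a discrete torsion-free group $\Gamma\subset\Isom(V)$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is the holonomy group of a Cauchy-complete GH flat manifold;
\item $\Gamma$ preserves a complete connected spacelike $p$-submanifold of $V$;
\item $\Gamma$ is causally proper on some nonempty open set, not necessarily invariant.
\end{enumerate}
Moreover, every model $\Gamma\backslash\Omega$ is contained in an absolutely maximal model $\Gamma\backslash\Omega'$ with the same group.
\end{thm}

We now describe these groups. For a linear representation $\sigma$ of $\Gamma$, let $\Gamma_\sigma$ be the preimage of the identity component of $\overline{\sigma(\Gamma)}$. This normal subgroup contains $\ker\sigma$, and it is trivial exactly when $\sigma$ is faithful with discrete image. Let $r$ denote the spectral radius, with $r=1$ on the zero space.

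\begin{thm}\label{struct}
Let $\Gamma\backslash\Omega$ be a model. There is an orthogonal representation $\sigma$ of $\Gamma$ on a space $W$ of signature $(p',q')$, $p'\leq p$, $q'\leq q$, which is a direct sum of subquotients of $L$ and has the following properties.
\begin{enumerate}
\item Either $W=0$, or $\sigma(\Gamma)$ preserves a nonempty properly convex open subset of the pseudo-hyperbolic space ${\mathbb H}^{p',q'-1}$ of timelike lines of $W$.
\item $r(\sigma(\gamma))=r(L(\gamma))$ for every $\gamma\in\Gamma$.
\item $\Gamma_\sigma$ is finitely generated and virtually nilpotent.
\end{enumerate}
\end{thm}

In Barbot's families, $\Gamma_\sigma$ accounts for the tori, the unipotent groups and the dense groups of boosts, and $\sigma(\Gamma)$ for the Kleinian group.

Compactness gives a sharper statement. Suppose that a discrete torsion-free subgroup of $O(p,q)$ acts cocompactly on a complete connected spacelike $p$-submanifold of the quadric $\{Q=-1\}$. In \S\ref{standard} we attach a Cauchy-compact model to \emph{every} affine deformation of this action, and we call these models \emph{standard}.

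\begin{thm}\label{compact}
Let $M=\Gamma\backslash\Omega$ be a maximal Cauchy-compact GH flat manifold. In Theorem \ref{struct}, $W$ can be taken to be a single subquotient of $V$, in such a way that either $W=0$, or $\sigma(\Gamma)$ acts cocompactly on a complete maximal spacelike $p'$-submanifold of $\{Q=-1\}\subset W$. If $\Gamma$ has no nontrivial abelian normal subgroup, then $M$ is standard.
\end{thm}

For submanifolds of the quadric, maximal means of zero mean curvature. The last sentence extends the theorem of Mess and Bonsante to all signatures. Finally, for $q=1$ the models can be listed.

\begin{thm}\label{lor}
The time-orientable maximal Cauchy-complete GH flat spacetimes of dimension $p+1$ are, up to isometry, exactly the following.
\begin{enumerate}
\item $(X\times\R,\ g-dt^2)$, where $(X,g)$ is a complete flat riemannian $p$-manifold.
\item $\big(X\times I\times\R,\ g((1+yT)\,\cdot,(1+yT)\,\cdot)+2\,dy\,dx\big)$, where $(X,g)$ is a complete flat riemannian $(p-1)$-manifold, $T$ is a parallel symmetric endomorphism field, and $I\neq\R$ is an open interval containing $0$ such that $1+yT>0$ for $y\in I$.
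\item $\Gamma\backslash(\Omega_0\times\R^{p-k})$, where $\Omega_0\subset\R^{k,1}$, $k\geq1$, is a regular domain containing no line, and $\Gamma$ is any discrete torsion-free subgroup of $\Isom(\Omega_0)\times\Isom(\R^{p-k})$.
\end{enumerate}
\end{thm}

Families (1) and (2) are exact forms of the translation and unipotent families of \cite{Bar}, and (3) contains the other two. Avoiding finite coverings is more than a convenience: for infinitely generated groups they do not always suffice (Remark \ref{torsion}). For $q\geq2$ the lorentzian list is no longer complete (\S\ref{examples}), and we do not attempt to list the nilpotent groups $\Gamma_\sigma$ that occur.

Earlier extensions of \cite{Bar} keep one time dimension. They allow singular lines \cite{Bru}, or replace the light cone by another convex cone \cite{NS,Abl}. Global hyperbolicity for $q\geq2$ was introduced by Troubat \cite{Tro}, using causal immersions. Our definition tests only planes, and we do not compare the two; condition (2) of Theorem \ref{holo} depends on neither. The closest results in higher signature concern pseudo-hyperbolic space. Beyrer and Kassel \cite{BK} study groups acting cocompactly on spacelike graphs there, and our treatment of an invariant isotropic subspace has the same purpose as their non-degeneracy argument. Seppi, Smith and Toulisse \cite{SST} solve the asymptotic Plateau problem, which we use in \S\ref{seccompact}.

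Our main tool is convex analysis. Achronal sets are the $q$-positive sets of Simons \cite{Sim}, and the function $\Phi_S$ below is Fitzpatrick's \cite{Fit}. The use of self-conjugate functions to produce maximal monotone sets is known \cite{Sva,BW}. We make it equivariant by means of Asplund's averaging \cite{Asp}. The proofs are assembled in \S\ref{summary}.

\section{Preliminaries}

Throughout, $\epsilon$ and $c$ are positive constants whose values may change.

\subsection{Achronal graphs}\label{graphs}
Write $x=(x_+,x_-)\in\R^p\times\R^q$, so that $Q(x)=|x_+|^2-|x_-|^2$, and let $\|x\|$ be the euclidean norm. Causal planes are the graphs of linear maps $\R^q\to\R^p$ of norm at most $1$. They form a compact set in which the timelike ones are dense. The orthogonal of a totally isotropic subspace contains a causal plane.

A set is \emph{achronal} if $Q(x-y)\geq0$ for any two of its points. By Kirszbraun's extension theorem, the maximal achronal sets are the graphs of $1$-Lipschitz maps $\R^p\to\R^q$. We call them \emph{achronal graphs}. This description holds in every orthogonal splitting, so they meet every timelike affine $q$-plane.

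An \emph{entire submanifold} is a smooth spacelike achronal graph. Distinct points on it satisfy $Q(x-y)>0$. A complete connected immersed spacelike $p$-manifold is entire. Indeed, $x\mapsto x_+$ does not decrease lengths on it, so it is a covering of $\R^p$ (as in \cite{Mes}).

\subsection{Convex functions}
We refer to \cite{Roc}. Convex functions are proper and lower semicontinuous, with values in $\R\cup\{+\infty\}$. Gradients, subdifferentials and conjugates $h^*(y)=\sup_x(\la x,y\ra-h(x))$ are taken with respect to the indefinite product. If $h^*$ is finite near $z$, it is bounded near $z$, and so
\begin{equation}\label{coer}
h(x)-\la x,z\ra\geq\epsilon\|x\|-c.
\end{equation}
If $h-Q/2$ is invariant under an isometry, so is $h^*-Q/2$, because
\[ (h^*-Q/2)(y)=\sup_x\big(-Q(x-y)/2-(h-Q/2)(x)\big). \]

\section{Model manifolds}

\subsection{Regular convex domains}\label{regular}
Let $\Omega$ be a regular domain, defined by a set $\Lambda$ of pairs $(\xi,s)$. We may assume that $\|\xi\|=1$ and that $\Lambda$ is closed. Since $\Omega\neq\emptyset$, $s$ is bounded below on $\Lambda$. By compactness,
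\[ \Omega=\{x:\ \la x,\xi\ra<s\ \text{ for all }(\xi,s)\in\Lambda\}. \]
In particular, each point of $\partial\Omega$ lies on a null hyperplane disjoint from $\Omega$.

Let $K$ be the closed convex cone generated by the normals. It is the polar of the recession cone of $\Omega$. Hence it depends only on $\Omega$, and it contains every $\xi$ such that $\la\cdot,\xi\ra$ is bounded above on $\Omega$. We have $\la K,K\ra\leq0$ and $\Omega+K=\Omega$. The domain $\Omega$ meets every timelike affine $q$-plane, since otherwise a separating hyperplane would give a spacelike vector in $K$.

We denote by $\widehat K$ the cone of affine functions which are nonnegative on $\Omega$. It is closed and contains no line.

\subsection{Causally proper groups}
For $g(x)=Lx+\tau$, the function
\[ b_g(x,y)=Q(gx-y)-Q(x)-Q(y)=Q(\tau)+2\la Lx,\tau\ra-2\la\tau,y\ra-2\la Lx,y\ra \]
is affine in each variable. On the finite-dimensional space of such functions, fix a norm invariant under the exchange of variables, and put $|g|=\|b_g\|$. Then $|g^{-1}|=|g|$, and $c|g|$ bounds the norms of $g^{\pm1}$ in $GL(p+q+1,\R)$.

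For a discrete group $\Gamma$, let $\cA$ be the compact set of limits of $b_\gamma/|\gamma|$ as $\gamma\to\infty$. It is stable under the exchange of variables. Up to positive factors, it is stable under $A\mapsto A(\alpha\,\cdot,\beta\,\cdot)$ for $\alpha,\beta\in\Gamma$, since $b_{\beta^{-1}\gamma\alpha}(x,y)-b_\gamma(\alpha x,\beta y)$ does not depend on $\gamma$.

\begin{lem}\label{proper}
For an open set $U$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is causally proper on $U$;
\item $\inf_\gamma Q(\gamma x-y)>-\infty$ for all $x,y\in U$;
\item every $A\in\cA$ is positive on $U\times U$;
\item $Q(\gamma x-y)\geq\epsilon|\gamma|-c$, uniformly for $x,y$ in any compact subset of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are clear, and $(3)\Rightarrow(4)$ follows from compactness. Under (2), every $A$ is nonnegative on $U\times U$. Suppose that $A(x_0,y_0)=0$ there. The affine function $A(x_0,\cdot)$ has a local minimum, so it vanishes identically. For the same reason $A(\cdot,y)=0$ for every $y\in U$. This contradicts $\|A\|=1$.
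\end{proof}

\subsection{Two examples}\label{examples}
Let $\gamma$ be the time one map of the vector field $x\mapsto{\sf n}x+\tau$, where ${\sf n}$ is skew-adjoint and ${\sf n}^3=0$. Then
\begin{equation}\label{cubic}
\gamma^k(0)=k\tau+\tfrac{k^2}2{\sf n}\tau+\tfrac{k^3}6{\sf n}^2\tau,\qquad Q(\gamma^k(0))=k^2Q(\tau)-\tfrac{k^4}{12}Q({\sf n}\tau).
\end{equation}
In $\R^{1,2}$, the condition ${\sf n}^2\tau\neq0$ gives $Q({\sf n}\tau)<0$. Then $\cA$ consists of a positive constant, and $\la\gamma\ra\backslash V$ is a model. Its Cauchy submanifolds are circles, whereas unipotent spacetimes are never Cauchy-compact.

Next, let $V=\R^2\oplus(\R^2)^*$ with $Q(u,\phi)=2\phi(u)$. Let $\gamma$ be induced by $u\mapsto2(u_1+u_2,u_2)$. As $k\to+\infty$, the leading term of $b_{\gamma^k}((u,\phi),(u',\phi'))$ is $-k2^{k+1}u_2\phi'_1$. Hence $\la\gamma\ra\backslash\{u_2>0,\ \phi_1<0\}$ is a model. Here $r(\gamma)=2$ although $K$ is totally isotropic. This is the reason for the summand $P\oplus P^*$ in \S\ref{secstruct}.

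\section{Spacelike submanifolds and their domains}

\subsection{The domain of an achronal graph}
For an achronal graph $S$, put
\[ \Phi_S(x)=\sup_{y\in S}\big(\la x,y\ra-Q(y)/2\big),\qquad \delta_S(x)=\Phi_S(x)-Q(x)/2=\sup_{y\in S}\big(-Q(x-y)/2\big). \]
Let $\Omega(S)$ be the interior of $\dom\Phi_S$. The function $\delta_S$ is nonnegative, vanishes on $S$, and is invariant under the stabilizer of $S$. Convexity of $\Phi_S$ gives $\delta_S(\frac{x+y}2)\leq\frac12\delta_S(x)+\frac12\delta_S(y)+\frac18Q(x-y)$. Therefore
\begin{equation}\label{mid}
Q(x-y)\geq-4\delta_S(x)-4\delta_S(y).
\end{equation}

\begin{lem}\label{domain}
Let $S$ be an entire submanifold.
\begin{enumerate}
\item $\Omega(S)$ is a regular domain containing $S$.
\item Every discrete group preserving $S$ is causally proper on $\Omega(S)$.
\item $S$ is a Cauchy submanifold of $\Omega(S)$.
\item Every regular domain containing $S$ contains $\Omega(S)$.
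\end{enumerate}
\end{lem}

\begin{proof}
As in \eqref{coer}, $x\in\Omega(S)$ if and only if $Q(y-x)\geq\epsilon\|y\|-c$ for all $y\in S$.

(1) Let $S$ be the graph of $f$, and put the origin at any point of $S$. Then $|f|\leq1-\epsilon$ on the unit sphere, so $|f(u)|\leq|u|-\epsilon$ and $Q(u,f(u))\geq\epsilon|u|$ for $|u|\geq1$. Thus $S\subset\Omega(S)$.

Let $\Lambda$ be the set of finite limits $(\xi,s)$ of $(y,Q(y)/2)/\|y\|$ as $y\to\infty$ in $S$. The criterion above says that $x\in\Omega(S)$ if and only if $\la x,\xi\ra<s$ on $\Lambda$. Each $\xi$ is null. Dividing $2\la y,y'\ra\leq Q(y)+Q(y')$ by $\|y\|\,\|y'\|$ gives $\la\xi,\xi'\ra\leq0$.

(2) This follows from \eqref{mid} and Lemma \ref{proper}.

(3) Let $x\in\Omega(S)$. A causal plane $\Pi$ is a limit of timelike planes $\Pi_k$. The points $y_k\in S\cap(x+\Pi_k)$ satisfy $Q(y_k-x)\leq0$, so they are bounded. Hence $x+\Pi$ meets $S$, necessarily in a single point. The segment from $x$ to this point lies in the convex set $\Omega(S)$.

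(4) Otherwise $\Omega(S)$ contains a boundary point $x$ of the given domain. A null hyperplane through $x$ misses $S$, and it contains $x+\Pi$ for some causal plane $\Pi$. This contradicts (3).
\end{proof}

\begin{rem}\label{usual}
Let $q=1$, and let $x\in\Omega(S)$ lie above $S$. The part of the causal past of $x$ which lies on or above $S$ is a compact subset of $\Omega(S)$. So every past inextendible causal curve from $x$ meets $S$, and similarly below $S$. Thus $S$ is a Cauchy hypersurface of $\Omega(S)$ in the usual sense, and our theorems hold with the usual lorentzian definitions.
\end{rem}

\subsection{The developing map}
Let $S$ be a Cauchy submanifold of $M$. Let $\widetilde S$ be its preimage in the universal cover, and $\cD:\widetilde M\to V$ the developing map, which identifies the tangent spaces with $V$. For a causal plane $\Pi$, let $v(x,\Pi)\in\Pi$ be the vector with $\exp_xv(x,\Pi)\in\widetilde S$. By transversality and uniqueness, it is continuous in $(x,\Pi)$.

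Take $\Pi_0=0\times\R^q$. The maps $x\mapsto\exp_x(tv(x,\Pi_0))$, $0\leq t\leq1$, deform the identity into a retraction $\kappa:\widetilde M\to\widetilde S$. So $\widetilde S$ is the universal cover of $S$. The map $\pi=\cD_+:\widetilde S\to\R^p$ is a local diffeomorphism, and $\pi\circ\kappa=\cD_+$. We say that $S$ is \emph{entire} if $\pi$ is a diffeomorphism. For this it is enough that $\pi$ have a continuous section, since the image of a section is open and closed.

\begin{prop}\label{dev}
If $S$ is complete, or if $M$ contains a timelike geodesic defined on $[0,\infty)$, then $S$ is entire. If $S$ is entire, then $\cD$ induces a Cauchy embedding of $M$ in the model $\Gamma\backslash\Omega(\cD\widetilde S)$, where $\Gamma\cong\pi_1M$ is the holonomy group.
\end{prop}

\begin{proof}
The complete case is in \S\ref{graphs}. Consider a timelike ray in $\widetilde M$, and choose the splitting so that it is tangent to $\Pi_0$. Along the ray $\pi\circ\kappa$ is constant, so $\kappa$ is a constant $o$. Assume $\cD o=0$. Given a large $R$, take $x$ on the ray with $\|\cD x\|=2R$. The set $B$ of all points $\exp_xv(x,\Pi)$ is compact and contains $o$.

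Let $\alpha$ be a lift by $\pi$, starting at $o$, of part of a radial segment of length less than $R$. Both components of $\cD\alpha(t)$ have norm less than $R$, so $\cD\alpha(t)-\cD x$ is timelike. If $\alpha(t_0)\in B$, then $\alpha(t)=\exp_x(\cD\alpha(t)-\cD x)$ for $t$ near $t_0$, and this point is in $B$. Hence $\alpha$ stays in the compact set $B$. So all radial segments lift, which gives a section of $\pi$.

Now let $S$ be entire. If $\cD x=\cD y$, then $\kappa(x)=\kappa(y)$ and $v(x,\Pi_0)=v(y,\Pi_0)$, so $x=y$. Thus $\cD$ is injective, and the holonomy is faithful and discrete. It is torsion-free because it acts freely on $\widetilde S\cong\R^p$. By the argument of Lemma \ref{domain}(4), the connected set $\cD\widetilde M$ misses the boundary of $\Omega(\cD\widetilde S)$, so it lies in this domain. The rest follows from Lemma \ref{domain}.
\end{proof}

\subsection{Standard manifolds}\label{standard}
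Let $\Gamma\backslash\Omega$ be a model, and $S\subset\Omega$ an invariant entire submanifold. Then
\begin{equation}\label{rigid}
\Gamma\backslash S\ \text{compact}\quad\Longrightarrow\quad\Omega(S)=\Omega.
\end{equation}
Indeed, Lemma \ref{proper}(4) gives $\Omega\subset\Omega(S)$, and Lemma \ref{domain}(4) gives the reverse inclusion.

Let a discrete torsion-free group $\Gamma_0\subset O(p,q)$ act cocompactly on a complete connected spacelike $p$-submanifold $\Sigma\subset\{Q=-1\}$. Let $\Gamma\subset\Isom(V)$ be any group which $L$ maps isomorphically onto $\Gamma_0$. Up to conjugacy by translations, these groups are parametrized by $H^1(\Gamma_0,V)$. A partition of unity gives a smooth map $f:\Sigma\to V$ with $f\circ L(\gamma)=\gamma\circ f$.

For large $t$, the map $y\mapsto ty+f(y)$ is an equivariant spacelike immersion. It is complete by cocompactness, so its image $S_t$ is entire. By \eqref{rigid}, $\Omega(S_t)$ is unchanged under small equivariant deformations. It is therefore independent of $f$ and of large $t$. The \emph{standard} manifold attached to $(\Sigma,\Gamma)$ is $\Gamma\backslash\Omega(S_t)$.

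\section{Construction of a complete Cauchy submanifold}

\begin{prop}\label{exist}
For every model $\Gamma\backslash\Omega$, there is a complete $\Gamma$-invariant entire submanifold $S$ with $\Omega(S)=\Omega$.
\end{prop}

We put the origin in $\Omega$. Call an achronal graph $S$ \emph{adapted} if it is $\Gamma$-invariant and $\Phi_S$ is finite on $\Omega$. By Lemma \ref{domain}(4), it suffices to find a complete entire submanifold which is adapted and contained in $\Omega$.

\subsection{A convex potential}
Let $\mathcal F$ be the set of convex functions $h$ such that $h-Q/2$ is $\Gamma$-invariant, and such that $\dom h$ and $\dom h^*$ both lie between $\Omega$ and $\overline\Omega$. The inclusion $\dom h^*\subset\overline\Omega$ is equivalent to
\begin{equation}\label{rec}
h(x+t\xi)\leq h(x)+ts\qquad\text{for all } x\in V,\ t\geq0,\ (\xi,s)\in\Lambda.
\end{equation}
Together with $(\frac{h+k}2)^*\leq\frac{h^*+k^*}2$, this shows that $\mathcal F$ is stable under averages. It is also stable under conjugation.

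\begin{lem}\label{pot}
There is $\Psi\in\mathcal F$, smooth on $\Omega$ and infinite elsewhere, whose Hessian is a complete riemannian metric on $\Omega$.
\end{lem}

\begin{proof}
Let $m=\dim\widehat K$, and consider the Koszul--Vinberg function \cite{Vin}
\[ \varphi(x)=\int_{\widehat K}e^{-\ell(x)}\,d\ell. \]
It is finite exactly on $\Omega$, and by Fatou's lemma it tends to infinity at $\partial\Omega$. A change of variables gives $\varphi(\gamma x)=\chi(\gamma)\varphi(x)$ with $\chi(\gamma)\leq c|\gamma|^m$.

For the probability measure proportional to $e^{-\ell(x)}d\ell$, consider the random variables $X=\ell(x)$ and $Y=d\ell(v)$. Then $d\log\varphi(v)=-{\mathbb E}Y$ and $\Hess\log\varphi(v,v)=\operatorname{Var}Y$. Integration along rays gives $\operatorname{Var}X=m$ and $\operatorname{Cov}(X,Y)={\mathbb E}Y$. Hence
\begin{equation}\label{barrier}
(d\log\varphi)^2\leq m\Hess\log\varphi.
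\end{equation}

Choose closed coordinate cubes $C_j\subset\Omega$, $j\geq1$, whose interiors cover $\Omega$. Define
\[ e^{\Psi}=\sum_{j,\gamma}e^{\psi_{j,\gamma}},\qquad e^{\psi_{j,\gamma}(x)}=\epsilon_j\,\varphi(\gamma x)\int_{C_j}e^{-b_\gamma(x,y)/2}\,dy. \]
By discreteness, distinct elements of $\Gamma$ with $|\gamma|\leq R$ are at distance at least $\epsilon/R$ as matrices. So their number is bounded by a polynomial in $R$. By Lemma \ref{proper}(4), the sum over $\gamma$ converges locally uniformly on $\Omega$ for each $j$. Choose $\epsilon_j>0$ so that this sum is at most $2^{-j}$ on $C_1\cup\dots\cup C_j$. Then $\dom\Psi=\Omega$, and $\Psi-Q/2$ is invariant.

The function $\varphi$ is the Laplace transform of a measure on $K$ whose support contains $0$. The affine function $-b_\gamma(\cdot,y)/2$ has gradient $\gamma^{-1}y$. Since $\Omega+K=\Omega$, it follows that $e^{\Psi(x)}=\int e^{\la x,y\ra}d\nu(y)$ for a positive measure $\nu$ with support $\overline\Omega$. Hence $\Psi$ is convex, lower semicontinuous and smooth on $\Omega$, and it satisfies \eqref{rec}. The series can be differentiated term by term. For $y\in\Omega$, the $\nu$-measures of the half-spaces whose boundary contains $y$ have a positive lower bound. So $\Psi(x)\geq\la x,y\ra-c$, that is, $y\in\dom\Psi^*$. Thus $\Psi\in\mathcal F$.

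It remains to prove completeness. Up to an affine function, $\psi_{j,1}$ is $\log\varphi+\sum_i\log(\sinh(ax_i)/x_i)$ for some $a>0$. The second derivative of $\log(\sinh(at)/t)$ is at least $\epsilon/(1+t^2)$. So a path of finite length for $\Hess\psi_{j,1}$ converges in $V$, and by \eqref{barrier} its limit is in $\Omega$. Thus $\Hess\psi_{j,1}$ is complete. So is $\Hess\psi_{j,\gamma}$, since $\psi_{j,\gamma}-\psi_{j,1}\circ\gamma$ is affine.

Write $i=(j,\gamma)$ and $w_i=e^{\psi_i-\Psi}$, so that $\sum w_i=1$. Then
\[ \Hess\Psi=\sum_iw_i\Hess\psi_i+4\sum_i(d\sqrt{w_i})^2. \]
Along a path of finite length, the second sum shows that the unit vector $(\sqrt{w_i})_i$ converges in $\ell^2$. Hence some $w_i$ has a positive limit. The first sum then shows that the path has finite length for $\Hess\psi_i$. So it converges in $\Omega$.
\end{proof}

\subsection{An invariant achronal graph}

\begin{lem}\label{selfdual}
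There is an adapted achronal graph.
\end{lem}

\begin{proof}
Put $h_0=\frac12(\Psi+\Psi^*)$ and $h_{n+1}=\frac12(h_n+h_n^*)$. These functions belong to $\mathcal F$ and satisfy $h_n^*\leq h_n$. Hence $h_n$ decreases and $h_n^*$ increases. On $\Omega$ we have
\[ h_{n+1}-h_{n+1}^*\leq h_{n+1}-h_n^*=\tfrac12(h_n-h_n^*). \]
Let $h=\sup h_n^*$. Then $h_n^*\leq h\leq h_n$, and by conjugation $h_n^*\leq h^*\leq h_n$. So $h\in\mathcal F$ and $h=h^*$ on $\Omega$. By lower semicontinuity and convexity, $h=h^*$ everywhere.

Fenchel's inequality now reads $h(x)+h(y)\geq\la x,y\ra$. It implies that $h\geq Q/2$, that the invariant set $S=\{h=Q/2\}$ is achronal, and that $\Phi_S\leq h$.

We show that $S$ meets each plane $\{x_+=a\}$. This plane meets $\Omega$, and $h-Q/2$ is strongly convex on it. So it has a minimum there, at a point $x$, and some $y\in\partial h(x)$ satisfies $y_-=x_-$. Equality in Fenchel's inequality gives
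\[ (h-Q/2)(x)+(h-Q/2)(y)=-Q(x-y)/2\leq0. \]
Hence $x\in S$.
\end{proof}

\subsection{Making the graph complete}
For $x\in\Omega$, write $x^\sharp=\nabla\Psi(x)$. This point lies in $\dom\Psi^*\subset\overline\Omega$. The map $x\mapsto x^\sharp$ commutes with $\Gamma$, since $x^\sharp-x$ is the gradient of an invariant function. Hence so do the maps
\[ w=2x-x^\sharp,\qquad y=\tfrac13(2x+x^\sharp)\in\Omega. \]
For the differences between two points, and likewise for tangent vectors, we have
\begin{equation}\label{cayley}
9\,Q(\Delta y)=Q(\Delta w)+8\la\Delta x,\Delta x^\sharp\ra.
\end{equation}
Call a graph \emph{strict} if it locally has Lipschitz constant less than $1$. This means that $Q(\Delta y)\geq\epsilon\|\Delta y\|^2$ locally, so it is invariant under isometries.

\begin{lem}\label{transform}
Let $S$ be an adapted achronal graph, and $Z=\{x\in\Omega:\ w(x)\in S\}$. Then $S'=y(Z)$ is a strict adapted achronal graph contained in $\Omega$. If $S$ is an entire submanifold, then $S'$ is a complete entire submanifold.
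\end{lem}

\begin{proof}
By \eqref{cayley} and strict convexity, $S'$ is achronal and $y_+$ is injective on $Z$. Let $z\in\Omega$. Apply \eqref{coer} to $\Psi$ and to $\Psi^*$, and use $\Psi(x)+\Psi^*(x^\sharp)=\la x,x^\sharp\ra$. For all $x\in\Omega$ we get
\begin{equation}\label{apriori}
9\,Q(y-z)-Q(w-z)=8\la x-z,x^\sharp-z\ra\geq\epsilon(\|x\|+\|x^\sharp\|)-c.
\end{equation}
Since $Q(\cdot-z)$ is bounded below on $S$, it is bounded below on $S'$. So $\Phi_{S'}$ is finite on $\Omega$.

Let $S$ be the graph of $f$, and fix $a\in\R^p$. We look for $x\in Z$ with $y_+=a$. The set of pairs $(x,x^\sharp)$ is the graph of $\partial\Psi$, which is maximal monotone \cite{Roc}. In other words, it is an achronal graph in $V\times V$ for the form $Q(3y)-Q(w)$. So $(3y_-,w_+)$ is an everywhere defined $1$-Lipschitz function of $(3y_+,w_-)$.

For $0<\lambda<1$, the contraction principle gives a solution of $y_+=a$, $w_-=\lambda f(w_+)$. It satisfies $Q(w)\geq Q(w_+,f(w_+))\geq-2\Phi_S(0)$ and $Q(y)\leq|a|^2$. By \eqref{apriori} with $z=0$, the pair $(x,x^\sharp)$ is bounded in terms of $|a|$ alone. The graph of $\partial\Psi$ is closed, so letting $\lambda\to1$ gives the required point $x(a)\in Z$. The same bound and uniqueness show that $x(a)$ is continuous in $a$. On compact subsets of $\Omega$ we have $\la\Delta x,\Delta x^\sharp\ra\geq\epsilon\|\Delta y\|^2$. Thus $S'$ is a strict achronal graph.

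Suppose that $S$ is smooth. A vector in the kernel of the differential of $x\mapsto(y_+,w_--f(w_+))$ satisfies $Q(dy)\leq0\leq Q(dw)$, so it vanishes by \eqref{cayley}. Hence $x(a)$ is smooth, and so are $Z$ and $S'$. By \eqref{cayley}, the metric of $S'$ pulled back to $Z$ is at least $\frac89\Hess\Psi$. Since $Z$ is closed in $\Omega$, this metric is complete.
\end{proof}

\subsection{Smoothing}
By Lemmas \ref{selfdual} and \ref{transform}, there is a strict adapted graph $S\subset\Omega$. We deform it into an adapted entire submanifold. A second application of Lemma \ref{transform} then proves Proposition \ref{exist}.

By Lemma \ref{proper}(4), $\|\gamma x\|\to\infty$ locally uniformly on $\Omega$ as $\gamma\to\infty$. So $\mu(x)=\min_\gamma\|\gamma x\|$ is continuous on $\Omega$, and so is $\delta_S$. Consider continuous equivariant maps $\iota:S\to\Omega$ which are locally homeomorphisms onto strict graphs over open subsets of $\R^p$, and which satisfy
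\begin{equation}\label{small}
\delta_S\circ\iota\leq1,\qquad|\mu\circ\iota-\mu|\leq1.
\end{equation}

For such a map, $\iota_+$ is proper. Indeed, suppose that $\iota_+(y_k)$ is bounded. The first inequality bounds $\iota(y_k)$. The second then gives $y_k=\gamma_kz_k$ with $z_k$ in a compact subset of $S$. Since $\gamma_k\iota(z_k)$ is bounded, the $\gamma_k$ lie in a finite set. So $\iota_+$ is a proper local homeomorphism to $\R^p$, hence a homeomorphism. Therefore $\iota(S)$ is a strict achronal graph, and it is adapted by \eqref{mid}.

Choose compact sets $B_i\subset S$ with relatively compact open neighbourhoods $O_i$. We require that the translates of each $O_i$ be disjoint, that the images of the $O_i$ in $\Gamma\backslash S$ be locally finite, and that the images of the interiors of the $B_i$ cover $\Gamma\backslash S$. Start with the inclusion. At step $i$, let $\iota(S)$ be the graph of $f$. Take a smooth cut-off function $0\leq\theta\leq1$ supported in $\iota_+(O_i)$ and equal to $1$ on $\iota_+(B_i)$. Let $f_t$ be the mollification of $f$ at scale $t$. Change $\iota_-$ on $O_i$ by replacing $f$ with $f+\theta(f_t-f)$, and extend this change equivariantly.

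The new differential is $(1-\theta)df+\theta\,df_t+d\theta\otimes(f_t-f)$. So for small $t$ the graph remains strict, and \eqref{small} continues to hold with strict inequalities. The image is now smooth over the interior of $B_i$, and it remains smooth wherever it was. The process is locally stationary, and its limit is the required submanifold. \qed

\section{Around Auslander's theorem}\label{secstruct}

\subsection{A criterion for nilpotency}
The next lemma plays the role of the theorem of Auslander and Carri\`ere--Dal'bo in \cite[\S5]{Bar}. Its proof is that of the Margulis lemma, expressed through the joint spectral radius as in \cite{BF}.

\begin{lem}\label{nil}
Let $\Gamma\subset\Isom(V)$ be discrete, and let $\sigma$ be a finite-dimensional real representation with $r(L(\gamma))\leq r(\sigma(\gamma))$ for all $\gamma$. Then $\Gamma_\sigma$ is finitely generated and virtually nilpotent.
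\end{lem}

\begin{proof}
Regard $\Gamma$ as a subgroup of $GL(d,\R)$, $d=p+q+1$, so that $r(\gamma)=r(L(\gamma))$. By Zassenhaus's theorem \cite{Rag}, there is a neighbourhood $\mathcal Z$ of $1$ whose intersection with any discrete subgroup generates a nilpotent group. Cover the compact set ${\mathcal B}=\{g:\|g^{\pm1}\|\leq2\sqrt d\}$ by $k$ sets, in each of which $g^{-1}g'\in\mathcal Z$. Let $\Theta=\{\gamma:\|\sigma(\gamma^{\pm1})\|<2^{1/k}\}$, for some operator norm. Then $\Gamma_\sigma\subset\la\Theta\ra$, because a dense subgroup of a connected group is generated by its elements near $1$.

Let $\Theta_0\subset\Theta$ be finite and symmetric, with $1\in\Theta_0$. For some $\lambda<2^{1/k}$, all products of $n$ elements of $\Theta_0$ have spectral radius at most $\lambda^n$. By the Berger--Wang theorem \cite{BeW}, the maximal norm of these products has the same exponential growth rate as their maximal spectral radius. Hence there is a norm on $\R^d$ for which the elements of $\Theta_0$ have operator norm at most $2^{1/k}$. By John's ellipsoid theorem, we can conjugate so that $\Theta_0^k\subset\mathcal B$.

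Let $H$ be the nilpotent group generated by $\la\Theta_0\ra\cap\mathcal Z$. The set $\Theta_0^k$ meets at most $k$ cosets of $H$. The sets $\Theta_0^nH/H$, $n\geq0$, increase strictly until they stabilize. So $H$ has index at most $k$ in $\la\Theta_0\ra$.

Thus every finitely generated subgroup of $\la\Theta\ra$ is virtually nilpotent. A real linear group with no nonabelian free subgroup is virtually solvable \cite{Tit}. A discrete solvable subgroup of $GL(d,\R)$ is finitely generated (Mostow, see \cite[Chapter III]{Rag}). The lemma follows.
\end{proof}

\subsection{The leading eigenvalue}
Let $\Gamma\backslash\Omega$ be a model. The following subspaces are $L(\Gamma)$-invariant:
\[ F=\operatorname{span}K,\qquad E=F^\perp,\qquad N=F\cap E,\qquad N_0=K\cap(-K)\subset N. \]
We have $\Omega+E=\Omega$. We use the Perron--Frobenius theorem for cones: if a linear map preserves a closed convex cone with nonempty interior and no line, then this cone contains an eigenvector whose eigenvalue is the spectral radius.

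\begin{lem}\label{eigen}
Let $\gamma\in\Gamma$, $L=L(\gamma)$, and suppose $r=r(L)>1$.
\begin{enumerate}
\item There is $\xi\neq0$ such that $L\xi=r\xi$ and $\la\cdot,\xi\ra$ is bounded above on $\Omega$.
\item The cone $K/N_0$ contains an eigenvector with eigenvalue $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the origin so that $\gamma(0)$ lies in the generalized eigenspace of $L$ for the eigenvalue $1$. Then $\gamma^{\pm n}(0)$ grows polynomially. Let $J$ be a limit point of $L^n/\|L^n\|$ as $n\to+\infty$. Dividing $Q(\gamma^nx-y)\geq-c$ by $\|L^n\|$ gives $\la Jx,y\ra\leq0$ for $x,y\in\Omega$. So $J\Omega\subset K$. The image of $J$ is nonzero and lies in the sum of the generalized eigenspaces of modulus $r$. Hence $L|_F$ has spectral radius $r$.

The map $s-\la\cdot,\xi\ra\mapsto\xi$ identifies $\operatorname{span}\widehat K$, modulo constants, with $F$. So $\ell\mapsto\ell\circ\gamma^{-1}$ has spectral radius $r$ on $\operatorname{span}\widehat K$. A corresponding eigenvector in $\widehat K$ is not constant, which proves (1).

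The dual cone of $\widehat K$ also contains an eigenvector with eigenvalue $r$. It vanishes on constants, so it is a linear form on $F$. This form is nonnegative on $K$, so it vanishes on $N_0$. Thus the spectral radius on $F/N_0$ is $r$, and (2) follows from the Perron--Frobenius theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{struct}]
Let $P=\operatorname{span}(K\cap N)/N_0$ and
\[ W=F/N\ \oplus\ (P\oplus P^*), \]
with the induced form on $F/N$ and the duality form on $P\oplus P^*$. If $F/N$ has signature $(p_1,q_1)$, then $p_1+\dim N\leq p$ and $q_1+\dim N\leq q$. Since $\dim P\leq\dim N$, we get $p'\leq p$ and $q'\leq q$. The three summands are subquotients of $V\cong V^*$.

Take the product of three cones: the image of $K$ in $F/N$, the cone $(K\cap N)/N_0\subset P$, and the cone of forms in $P^*$ which are nonpositive on the latter. This product is invariant and has nonempty interior, and any two of its vectors have nonpositive scalar product. So its closure contains no line and, if $W\neq0$, its interior is timelike. This proves (1).

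The eigenvector of Lemma \ref{eigen}(2) either has nonzero image in $F/N$ or lies in $P$. This proves (2), and (3) follows from Lemma \ref{nil}.
\end{proof}

\section{The Cauchy-compact case}\label{seccompact}

Let $\Gamma\backslash\Omega$ be a model with $\Omega=\Omega(S)$, where $S$ is an invariant entire submanifold and $\Gamma\backslash S$ is compact. In this section $W=F/N$, $\sigma$ is the action on $W$, and $\cC$ is the interior of the image of $K$ in $W$. We show that $\sigma(\Gamma)$ is cocompact on a spacelike submanifold, and that the summand $P\oplus P^*$ is not needed.

\subsection{A substitute for the Gauss map}
By a partition of unity, choose a continuous map $\eta:S\to\cC$ with $\eta\circ\gamma=\sigma(\gamma)\circ\eta$. The function $Q\circ\eta$ is bounded. For $x\in\Omega$, let $\Omega_x=\{v\in F:x+v\in\Omega\}/N$. This open convex subset of $W$ contains the polar cone $\cC^\circ=\{u:\la u,\cC\ra\leq0\}$, which contains $\overline\cC$. Uniformly for $(x,\zeta)$ in compact subsets of $\Omega\times\cC$, we have
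\begin{equation}\label{cone}
\la u,\zeta\ra\leq-\epsilon\|u\|\quad(u\in\cC^\circ),\qquad\la v,\zeta\ra\leq c-\epsilon\|v\|\quad(v\in\Omega_x).
\end{equation}
For the second inequality, note that a compact subset of $\cC$ lies in the interior of the convex hull of finitely many classes of vectors $\xi$ with $\la\cdot,\xi\ra$ bounded above on $\Omega$. We draw two consequences.

(a) By cocompactness, $\la v,\eta(y)\ra\leq c$ for all $y\in S$ and $v\in\Omega_y$.

(b) Let $y_k=\gamma_kz_k$, with $z_k$ in a compact subset of $S$. If $\eta(y_k)$ is bounded, then $\sigma(\gamma_k)$ is bounded in $O(W)$, and so $\eta(y_k)$ stays in a compact subset of $\cC$. Indeed, for $g$ preserving $\cC$, the first inequality applied to $u=g(\zeta\pm v)$, with $v$ small, gives $\|g\|\leq c\|g\zeta\|$.

\begin{lem}\label{degree}
Let $o\in S$, and let $W=W_+\oplus W_-$ be an orthogonal splitting into a spacelike and a timelike subspace. Then $y\mapsto\eta(y)_+$ maps $S\cap(o+N^\perp)$ onto $W_+$.
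\end{lem}

\begin{proof}
We may assume $W\neq0$. We have $N^\perp/N=W\oplus E/N$. Let $E_-$ be a maximal timelike subspace of $E/N$. The preimage $\Pi\subset N^\perp$ of $W_-\oplus E_-$ is a causal plane.

For $a\in W_+$, the plane $a+W_-$ meets $\Omega_o$. Otherwise a nonzero vector of $W_+$ would be nonpositive on $\cC^\circ$, and so would lie in $\overline\cC$. Hence $o+a+\Pi$ meets $\Omega$. It therefore meets $S$ in a single point $y(a)$, which is continuous in $a$ by transversality.

Let $v(a)$ be the $W$-component of $y(a)-o$, and write $\eta(a)=\eta(y(a))$. Then
\[ v(a)_+=a,\qquad Q(v(a))\geq Q(y(a)-o)\geq0,\qquad v(a)\in\Omega_o,\qquad -v(a)\in\Omega_{y(a)}. \]
By (a), $\la v(a),\eta(a)\ra\geq-c$. If $\eta(a)$ stays bounded, then (b) and \eqref{cone} show that $v(a)$ stays bounded. So $\eta(a)\to\infty$ as $a\to\infty$.

Put $u_t(a)=(1-t)v(a)+t\eta(a)$ for $0\leq t\leq1$. The bounds above give $Q(u_t)\geq-c$. For a fixed $\zeta\in\cC$, \eqref{cone} gives
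\[ -\la u_t,\zeta\ra\geq\epsilon\min(\|v\|,\|\eta\|)-c. \]
So $u_t(a)\to\infty$ as $a\to\infty$, uniformly in $t$. Since $Q(u_t)\geq-c$, the same holds for $u_t(a)_+$. Thus $a\mapsto\eta(a)_+$ is properly homotopic to the identity of $W_+$, hence onto.
\end{proof}

\subsection{The isotropic part}
The contraction towards an extreme point in the next proof is classical for divisible convex sets \cite{Vey}.

\begin{lem}\label{noP}
We have $r(\sigma(\gamma))=r(L(\gamma))$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Let $N_1$ be the span of those $\xi\in N$ for which $\la\cdot,\xi\ra$ is bounded above on $\Omega$. By Lemma \ref{eigen}(1), if $r(L(\gamma))>1$, then it is an eigenvalue on $W$ or on $N_1$. So it suffices to show that $N_1=0$.

Suppose not. The image $D$ of $\Omega$ in $V/N_1^\perp$ is open and convex, and contains no line. So $\overline D$ has an extreme point $e$. Since $N_1^\perp$ contains a causal plane, $S$ projects onto $D$. Choose $y_k\in S$ whose images tend to $e$. Since $N^\perp\subset N_1^\perp$, Lemma \ref{degree} allows us to assume $\eta(y_k)_+=0$, for a fixed splitting. Then $\eta(y_k)$ is bounded. Write $y_k=\gamma_kz_k$ with $z_k$ in a compact subset of $S$. By (b), $\sigma(\gamma_k)$ is bounded.

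Balls of a fixed radius about the images of the $z_k$ lie in $D$. The $\gamma_k$ send them to ellipsoids in $D$ whose centres tend to $e$. Since $e$ is extreme, their diameters tend to $0$. So $L(\gamma_k)\to0$ on $V/N_1^\perp$, and therefore $r(L(\gamma_k^{-1}))\to\infty$. But $L(\gamma_k^{-1})$ is bounded on $W$, and by duality it tends to $0$ on $N_1$. This is a contradiction.
\end{proof}

\subsection{The maximal submanifold}
We use \cite[Theorem A]{SST} in the following form. \emph{Let $B\subset\R^{p',q'}$ be a cone of null vectors which is an achronal graph and contains no line. Then $\{Q=-1\}$ contains a unique complete connected maximal spacelike $p'$-submanifold with asymptotic cone $B$.} Such cones are the lifts of the non-negative spheres of \cite{SST}. For $p'=1$ the submanifold is a geodesic, and for $q'=1$ it is a sheet of the quadric.

\begin{proof}[Proof of Theorem \ref{compact}]
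By Proposition \ref{dev} and maximality, $M$ is as in this section. Properties (1)--(3) of Theorem \ref{struct} are given by the cone $\cC$, Lemma \ref{noP} and Lemma \ref{nil}.

Assume $W\neq0$, and let $B=\overline\cC\cap\{Q=0\}$. This cone is achronal and contains no line, and its closed convex hull is $\overline\cC$. For $a\in W_+$, Lemma \ref{degree} gives $y_k\in S$ with $\eta(y_k)_+=ka$. Since $Q\circ\eta$ is bounded, $\eta(y_k)/k$ accumulates at a vector of $B$ above $a$. So $B$ is an achronal graph.

Let $\Sigma$ be the maximal submanifold with asymptotic cone $B$. It is invariant by uniqueness. By the proof of Lemma \ref{domain}(1), applied in $W$,
\begin{equation}\label{neg}
\la u,\xi\ra<0\qquad\text{for all } u\in\Sigma,\ \xi\in B\setminus\{0\}.
\end{equation}
In particular $\Sigma\subset\cC^\circ$. Given $u\in\Sigma$, choose a splitting with $u\in W_-$, and then $y\in S$ with $\eta(y)\in W_-$. The Cauchy--Schwarz inequality in $W_-$ gives $\la u,\eta(y)\ra^2\leq\sup|Q\circ\eta|$. After moving $y$ into a fixed compact set by $\Gamma$, \eqref{cone} bounds $u$. So the action on $\Sigma$ is cocompact.

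Suppose now that $\Gamma$ has no nontrivial abelian normal subgroup. Then $\Gamma_\sigma$ is trivial, for otherwise the centre of its maximal nilpotent normal subgroup would be such a subgroup. Since $\Gamma$ is infinite, $W\neq0$. The closed aspherical manifolds $\Gamma\backslash S$ and $\sigma(\Gamma)\backslash\Sigma$ have the same fundamental group, so $p'=p$. This forces $N=0$. Hence $\Sigma\subset F\subset V$, and $L$ is faithful on $\Gamma$ with discrete image.

Consider the submanifolds $S_t$ of \S\ref{standard}. The unit normals of $\Omega$ lie in a compact subset of $B\setminus\{0\}$, and $s$ is bounded below on $\Lambda$. By \eqref{neg} and cocompactness, $S_t\subset\Omega$ for large $t$. By \eqref{rigid}, $\Omega=\Omega(S_t)$, so $M$ is standard.
\end{proof}

\section{The lorentzian case}\label{seclor}

Let $q=1$. We list the models $\Gamma\backslash\Omega$ for which $\Gamma$ preserves the time orientation, according to $\dim F$. We use Bieberbach's theorem in the following form \cite{Wol}: a discrete group of euclidean isometries preserves an affine subspace $E_0$, on which an abelian normal subgroup $\Gamma_1$ of finite index acts as a lattice of translations.

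If $r(L(\gamma))>1$, then Lemma \ref{eigen}(1), applied to $\gamma$ and $\gamma^{-1}$, gives $\dim F\geq2$. So in the first two cases below all eigenvalues have modulus $1$, and $\Gamma$ is virtually nilpotent by Lemma \ref{nil}.

\subsection{The case $F=0$}
Here $\Omega=V$. By Lemma \ref{proper}, every $A\in\cA$ is a positive constant. So $Q(\gamma(0))/\|L(\gamma)\|\to+\infty$ as $\gamma\to\infty$, for any choice of origin.

Suppose that $L(\gamma)$ is not semisimple. Put the origin at a fixed point of the semisimple part of $\gamma$. Then \eqref{cubic} applies, with ${\sf n}^2\neq0$ and $Q({\sf n}\tau)\geq0$. It gives $Q(\gamma^k(0))\leq c\|L(\gamma^k)\|$, a contradiction. So $L(\Gamma)$ consists of semisimple elements. Since these are central in a connected nilpotent algebraic group, $L(\Gamma)$ is virtually abelian, and hence bounded.

Thus $\Gamma$ preserves a euclidean metric, and $L(\Gamma)$ fixes a timelike vector. Put the origin in $E_0$. By Lemma \ref{proper}(4), $Q\to+\infty$ on a lattice of $E_0$, so $E_0$ is spacelike. Projecting the fixed vector to $E_0^\perp$ gives a fixed timelike vector $e$, and $\Gamma$ preserves the hyperplane $e^\perp$. This is family (1). Conversely, the groups of family (1) clearly satisfy Lemma \ref{proper}(2) on $V$.

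\subsection{The case $\dim F=1$}
Use coordinates in which the metric is $2\,dx\,dy+|dz|^2$, $z\in\R^{p-1}$, and $\Omega=\{y\in I\}$ with $0\in I\neq\R$. The linear parts fix $\partial_x$, so $\Gamma$ acts on $y$ by translations. These preserve $I$, so they are trivial. Hence
\[ \gamma(x,y,z)=\big(x+\mu-\la Rz,v\ra-\tfrac y2|v|^2,\ y,\ Rz+u+yv\big), \]
where $R\in O(p-1)$, and $u$ and $v$ are cocycles for $R$. Causal properness on $\{y=0\}$ shows that $\gamma\mapsto(R,u)$ embeds $\Gamma$ as a discrete euclidean group. Let $X=\Gamma\backslash\R^{p-1}$, and put the origin in $E_0$, so that $u\in E_0$.

Conjugation by the element with $(R,u,v,\mu)=(1,0,e,0)$ replaces $v$ with $v+e-Re$, and $\mu$ with $\mu-\la u,e\ra$. We use this twice.

Let $Z$ be the fixed space of $R(\Gamma_1)$. On $\Gamma_1$, the $Z$-component of $v$ is $T_0u$ for an $R(\Gamma)$-equivariant linear map $T_0:E_0\to Z$. Since $\Gamma_1$ is abelian, $H^1(\Gamma_1,Z^\perp)=0$. So $v-T_0u$ is a coboundary on $\Gamma_1$, hence on $\Gamma$, and we may assume $v=T_0u$.

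Next, $\mu(\gamma\gamma')=\mu+\mu'-\la Ru',v\ra$. Commutativity of $\Gamma_1$ shows that $\la u',T_0u\ra$ is symmetric on $E_0$. It follows that $\mu+\frac12\la u,T_0u\ra$ is a homomorphism. So it equals $\la u,e\ra$ for some $e\in E_0$ fixed by $R(\Gamma)$, and we may assume $\mu=-\frac12\la u,T_0u\ra$. Now
\begin{equation}\label{slab}
Q\big(\gamma(0,y,0)-(0,y',0)\big)=\la u+yT_0u,\,u+y'T_0u\ra.
\end{equation}

For $y,y'\in I$, this quadratic form in $u$ is bounded below on a lattice, so it is nonnegative on $E_0$. Write $I=(y_-,y_+)$, $\alpha=-1/y_+$ and $\beta=-1/y_-$. Dividing by $yy'$ and letting $y\to y_+$, $y'\to y_-$ gives
\[ \big|T_0u-\tfrac{\alpha+\beta}2u\big|\leq\tfrac{\beta-\alpha}2|u|. \]
By Krein's theorem \cite{Kre}, a symmetric operator defined on a subspace extends to a symmetric operator of the same norm; this step is also that of \cite[Proposition 9.5]{Bar}. So $T_0$ has a symmetric extension $T$ with $\alpha\leq T\leq\beta$, which means that $1+yT>0$ on $I$. Averaging over the closure of $R(\Gamma)$, we make $T$ commute with $R(\Gamma)$. Define new coordinates by
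\[ z=(1+yT)\zeta,\qquad x=x'-\tfrac12\la T\zeta,(1+yT)\zeta\ra. \]
The metric becomes $2\,dx'dy+|(1+yT)d\zeta|^2$, and $\gamma$ acts by $(x',y,\zeta)\mapsto(x',y,R\zeta+u)$. This is family (2).

Conversely, these coordinates write any member of family (2) as $\Gamma\backslash\{y\in I\}$. For two arbitrary points, \eqref{slab} holds with $T$ in place of $T_0$, up to an error $O(1+|u|)$. Since $(1+yT)(1+y'T)>0$, Lemma \ref{proper}(2) holds.

\subsection{The case $\dim F\geq2$}
Two independent normals have negative product. It follows that all normals have the same time orientation, say future. The space $F$ is lorentzian, and $\Omega=\Omega_0\times E$, where $\Omega_0\subset F$ is regular and contains no line. Moreover $\Isom(\Omega)=\Isom(\Omega_0)\times\Isom(E)$, and this group preserves the time orientation.

Let $t(x)$ be the supremum of $-Q(x-z)$ over all $z\in\Omega$ in the past of $x$. This is the square of the cosmological time of \cite{Bon,Bar}. It is invariant, and it is finite because $\Omega$ lies in the future of two non-parallel null hyperplanes. We have $Q(gx-y)\geq-\max(t(x),t(y))$ for every $g\in\Isom(\Omega)$. So every discrete subgroup is causally proper, and we get exactly family (3).

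\begin{rem}\label{torsion}
Let $H\subset SO_0(2,1)$ be a discrete free product of cyclic groups $\la h_m\ra$ of orders $m=2,3,\dots$. Define $\chi:H\to\R/{\mathbb Z}$ by $\chi(h_m)=1/m$. The group $\Gamma=\{(h,t)\in H\times\R:\ t\equiv\chi(h)\}$ is discrete and torsion-free. It acts on the product of the future cone with $\R$, and the quotient belongs to family (3).

Every subgroup of finite index in $\Gamma$ contains nontrivial translations, and has a non-elementary linear part with torsion. So it is not the holonomy of a circle bundle over a Cauchy-hyperbolic manifold, nor of any other spacetime listed in \cite[Theorem 1.1]{Bar}. For infinitely generated groups, that statement must allow orbifold bases.
\end{rem}

\section{Summary of the proofs}\label{summary}

Theorems \ref{struct} and \ref{compact} were proved in \S\ref{secstruct} and \S\ref{seccompact}.

\subsection{Proof of Theorems \ref{main} and \ref{lor}}
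The embedding statement is Proposition \ref{dev}. In particular, a maximal Cauchy-complete manifold is a model. Conversely, a model $M=\Gamma\backslash\Omega$ is GH and Cauchy-complete by Proposition \ref{exist} and Lemma \ref{domain}(3).

It remains to see that $M$ is maximal. Let $S_1$ be any Cauchy submanifold of $M$. Apply the retraction $\kappa$ onto $\widetilde S_1$ to the graph given by Proposition \ref{exist}. This gives a section of $\pi$, so $S_1$ is entire. If $S_1$ remains a Cauchy submanifold in an extension $M'$, then Proposition \ref{dev} and Lemma \ref{domain}(4) give
\[ \Omega\subset\widetilde{M'}\subset\Omega(\widetilde S_1)\subset\Omega. \]
So $M'=M$. This proves Theorem \ref{main}, and Theorem \ref{lor} follows from \S\ref{seclor}. \qed

\subsection{Absolute maximality: proof of Theorem \ref{holo}}
Proposition \ref{dev} gives $(1)\Rightarrow(2)$, and Lemma \ref{domain} gives $(2)\Rightarrow(3)$.

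Let $\Gamma$ be causally proper on an open set $U\neq\emptyset$. The elements of $\cA$ are affine in each variable, and $\Gamma\times\Gamma$ permutes them up to positive factors. So by Lemma \ref{proper}(3), $\Gamma$ is causally proper on the convex hull of $\Gamma U$. By Zorn's lemma, $U$ lies in a maximal invariant open convex set $\Omega$ on which $\Gamma$ is causally proper. Let $\Omega^\vee\supset\Omega$ be the interior of
\[ \{y:\ A(x,y)\geq0\ \text{ for all }A\in\cA,\ x\in\Omega\}. \]

This is a regular domain. Indeed, if $A=\lim b_{\gamma_k}/|\gamma_k|$, then $A(x,y)=s-\la y,\xi\ra$, where $s=\lim Q(\gamma_kx)/|\gamma_k|$ and $\xi=\lim2\gamma_kx/|\gamma_k|$. So $\xi$ is null. For a second pair $(A',x')$, dividing $Q(\gamma_kx-\gamma'_kx')\geq-c$ by $|\gamma_k|\,|\gamma'_k|$ gives $\la\xi,\xi'\ra\leq0$.

We claim that $\Omega^\vee=\Omega$. For $x\in\Omega$, the affine function $A(x,\cdot)$ is nonzero and nonnegative on $\Omega^\vee$, hence positive there. So every $A$ is positive on $\Omega\times\Omega^\vee$, and by symmetry on $\Omega^\vee\times\Omega$. If the claim fails, there is a point $z\in\partial\Omega\cap\Omega^\vee$. Then $A(z,\cdot)$ is nonzero and nonnegative on $\Omega^\vee$, so $A(z,z)>0$. Since $\cA$ is compact, there is a ball $U'\subset\Omega^\vee$ about $z$ such that every $A$ is positive on $U'\times U'$. So $\Gamma$ is causally proper on $\Omega\cup U'$, which contradicts maximality.

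Thus $\Gamma\backslash\Omega$ is a model, and $(3)\Rightarrow(1)$ follows from Theorem \ref{main}.

Finally, embed this model isometrically in a Cauchy-complete GH flat manifold, and the latter in a model $\Gamma'\backslash\Omega'$. After a conjugation, $\Omega\subset\Omega'$ and $\Gamma\subset\Gamma'$. Then $\Gamma$ is causally proper on $\Omega'$, so $\Omega'=\Omega$ and the embedding is onto. Hence $\Gamma\backslash\Omega$ is absolutely maximal. Taking for $U$ the domain of a given model proves the last assertion. \qed

\end{document}
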